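# The exact correspondence between quantum states and the anomaly-induced action with boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which solutions of the two-dimensional anomaly-induced action describe quantum states, and which states they describe. We treat any unitary conformal field theory with central charge $c$ and a finite partition function between two reflecting boundaries, with an arbitrary metric and arbitrary boundary motion. A real tensor is the stress tensor of a finite-energy state if and only if it comes from a finite-energy auxiliary field, possibly complex, whose conserved charge satisfies $A^2\ge 96h_0/c-4$. Here $h_0$ is the lowest conformal weight. Each such field determines a unique state of maximal entropy. It follows that the quantum energy inequalities are sufficient as well as necessary, apart from one explicit family of exceptions. When the boundaries are removed, real auxiliary fields give exactly the possible stress tensors. We apply the results to flat, black hole and de Sitter spacetimes.

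## I. Introduction

Semiclassical gravity takes the expectation value of the stress tensor of quantum fields as its source [1]. This quantity depends on the state and is usually hard to compute. For conformal fields its trace is fixed by the anomaly. In two dimensions, integrating the anomaly gives the Polyakov action [2], which becomes local with the help of an auxiliary scalar $\varphi$. The choice of a classical solution $\varphi$ is then supposed to replace the choice of a state. The method has often been applied to black holes [3], and the conditions to be imposed on $\varphi$ are still under discussion [4].

Two earlier works address this correspondence directly. Barceló, Carballo and Garay [5] matched the smooth real solutions on a patch of spacetime with the conformal vacua of that patch. Shen, Izumi and Chen [6] derived the boundary term of the action and the resulting boundary condition for $\varphi$. They recovered the standard vacua in examples, and interpreted the zero mode of $\varphi$ as a temperature and the other modes as excitations. Two questions remain. Does every state have an auxiliary field? Does every solution of the boundary problem belong to a state?

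To answer them one must know which stress tensors quantum states can have. The quantum energy inequalities of Flanagan [7] and of Fewster and Hollands [8] are sharp necessary conditions, and can be written as the positivity of a Schrödinger operator [9]. The classification of Virasoro coadjoint orbits [10] shows which smooth stress tensors have their energy bounded below under conformal transformations, and therefore might occur [11]. Neeb [12] determined the closed convex hull of the expectation values in a highest weight representation. These results do not identify the set that is actually attained. We will see that it is not closed.

In this paper we find that set and answer both questions. The stress tensors of finite-energy states are exactly the real stress tensors of finite-energy solutions $\varphi$ with

$$A^2\ \ge\ \frac{96h_0}{c}-4, \tag{1}$$

where $A$ is the conserved zero mode of $\varphi$. Negative values of $A^2$ require a complex field, and the Casimir vacuum is one such case. No smoothness, stationarity or Gaussian form of the state is assumed. We also identify the state that a given solution selects.

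Section II reviews the action and the quantum theory. Section III proves the correspondence. In Sec. IV we remove the boundaries and work out examples, and Sec. V is a summary.

## II. Review of anomaly-induced action with boundaries

We consider the strip

$$ds^2=F(t,x)(-dt^2+dx^2),\qquad 0\le x\le\pi, \tag{2}$$

where $t$ ranges over an open interval and $F$ is smooth and positive. We set $u=t-x$ and $v=t+x$. Moving mirrors are included: for two timelike mirrors between which light keeps reflecting, Moore's null coordinates [13] place them at $x=0,\pi$ and absorb their motion into $F$.

The action of Ref. [6], multiplied by $-c$ so that $T_{tt}$ is the energy density, is

$$S=-\frac{c}{96\pi}\int d^2x\sqrt{-g}\,\big[(\nabla\varphi)^2-2R\varphi\big]+\frac{c}{24\pi}\int_\Sigma dt\sqrt{-\gamma}\,K\varphi . \tag{3}$$

Its field equation, boundary condition and stress tensor are

$$\Box\varphi=-R,\qquad n^\mu\nabla_\mu\varphi\big|_\Sigma=2K, \tag{4}$$

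$$T_{\mu\nu}[\varphi]=\frac{c}{24\pi}\Big[\nabla_\mu\nabla_\nu\varphi-g_{\mu\nu}\Box\varphi+\tfrac12\nabla_\mu\varphi\nabla_\nu\varphi-\tfrac14g_{\mu\nu}(\nabla\varphi)^2\Big]. \tag{5}$$

The function $\ln F$ solves (4), and any other solution differs from it by a wave with Neumann conditions. The solutions of finite energy are therefore

$$\varphi=\ln F+a(u)+a(v),\qquad j:=\tfrac12a'\in L^2(S^1), \tag{6}$$

where $S^1=\mathbb R/2\pi\mathbb Z$. We allow $a$ to be complex. Substitution into (5) gives

$$T[\varphi]=T[\ln F]+\frac{c}{12\pi}\big[q(u)\,du^2+q(v)\,dv^2\big],\qquad q=j'+j^2 . \tag{7}$$

We call the periodic distribution $q$ the *profile*. The conserved charge in (1) is

$$A:=\frac1\pi\int_0^\pi dx\,\partial_t(\varphi-\ln F)=\frac2\pi\int j . \tag{8}$$

It is the coefficient called $A_2$ in Ref. [6]. Integrals without limits run over one period. We write $H^1$ for the algebra of real periodic functions with $f,f'\in L^2$, and $H^{-1}$ for its dual.

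On the quantum side, the Hilbert space $\mathcal H$ is a direct sum of irreducible unitary highest weight representations of the Virasoro algebra with central charge $c>0$. We assume $\mathrm{Tr}\,e^{-\beta L_0}<\infty$ for all $\beta>0$, and denote the lowest eigenvalue of $L_0$ by $h_0\ge0$. The massless scalar with Dirichlet conditions has $c=1$ and $h_0=0$. Interacting theories are allowed as well. A finite-energy state is a density matrix $\omega$ with $\langle L_0\rangle_\omega<\infty$. Its renormalized stress tensor has the form (7) [1], with profile

$$q_\omega(\theta)=\langle\hat q(\theta)\rangle_\omega,\qquad \hat q(\theta)=\frac6c\sum_nL_ne^{-in\theta}-\frac14 . \tag{9}$$

Comparing the two theories thus means comparing their profiles.

A change of conformal frame $(u,v)\to(\rho(u),\rho(v))$, with $\rho'>0$ and $\rho(\theta+2\pi)=\rho(\theta)+2\pi$, preserves the form (2). It acts on profiles by

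$$\rho^*q:=w^{-4}\,q\circ\rho+\frac{w''}{w},\qquad w:=\rho'^{-1/2}. \tag{10}$$

The last term is $-\frac12$ times the Schwarzian derivative of $\rho$. We use the following known fact [14,8]. For smooth $\rho$ there is a unitary operator $U$ that preserves the dense space of smooth vectors and satisfies, on these vectors,

$$q_{U\omega U^\dagger}=\rho^*q_\omega . \tag{11}$$

## III. Auxiliary fields and quantum states

### A. Energy in a conformal frame

Let $\mathcal G$ be the set of maps $\rho$ as above for which $w$ is a positive function in $H^1$. With the $H^2$ topology it is a topological group, the smooth maps are dense in it, and it acts continuously on $H^1$ by composition [15]. Equation (10) makes sense for $\rho\in\mathcal G$ and $q\in H^{-1}$ through

$$\int f\,\rho^*q=\int q\,\big[(\rho'f)\circ\rho^{-1}\big]-\int w'\,(f/w)',\qquad f\in H^1,$$

and this expression is continuous in $\rho$.

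For positive $z\in H^1$ we define

$$E_q(z):=\frac{c}{24}+\frac{c}{24\pi^2}\int\big(z'^2+qz^2\big)\int z^{-2}. \tag{12}$$

For any $Z\in H^1$ we have $(wZ)'^2-w'(wZ^2)'=w^2Z'^2$. Taking $Z=z\circ\rho$ shows that each integral in (12) is unchanged under $(q,z)\to(\rho^*q,\,w\,z\circ\rho)$. The first integral determines $q$, so (10) is a group action, and

$$E_{\rho^*q}(w\,z\circ\rho)=E_q(z). \tag{13}$$

By (9), $E_{q_\omega}(1)=\langle L_0\rangle_\omega$. Now normalize $z$ by $\int z^{-2}=2\pi$ and put $\rho'=z^{-2}$. For smooth $z$ and smooth vector states, (11) and (13) give

$$E_{q_\omega}(z)=\langle L_0\rangle_{U^\dagger\omega U}\ \ge\ h_0 . \tag{14}$$

This is the quantum energy inequality, obtained by the argument of Refs. [7,8].

The inequality controls the roughness of a profile. Take $z^2=1\pm f$, with $f$ smooth and so small in $H^1$ that $|f|\le\frac12$. Since $\int z^{-2}\ge4\pi/3$, the bound $E_q(z)\ge0$ gives

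$$\mp\int qf\le\int q+\frac12\int f'^2+\frac{3\pi}4 .$$

Let $\mathcal D$ be the space of vectors with finite norm $\|\psi\|_{\mathcal D}^2=\langle\psi,(L_0+1)\psi\rangle$. Rescaling $f$, we obtain

$$\Big|\Big\langle\psi,\int f\hat q\;\psi\Big\rangle\Big|\le C\,\|f\|_{H^1}\|\psi\|_{\mathcal D}^2 . \tag{15}$$

By density, (15) holds for all $f\in H^1$ and $\psi\in\mathcal D$. Hence every finite-energy state has $q_\omega\in H^{-1}$.

### B. Changes of frame with finite energy

Such profiles cannot be simplified by smooth changes of frame alone. We now show that for every $\rho\in\mathcal G$ there is a unitary $U$ that maps $\mathcal D$ boundedly onto itself and satisfies (11) for all finite-energy states. Smoother Sobolev classes were treated in Ref. [16].

Take smooth $\rho_k\to\rho$ in $\mathcal G$, with unitaries $U_k$. By (14),

$$\Lambda_k:=U_kL_0U_k^\dagger=\frac{c}{24}+\frac{c}{12\pi}\int\big(w_k'^2+w_k^2\,\hat q\big). \tag{16}$$

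By (15), the operators $U_k^\dagger$ are uniformly bounded on $\mathcal D$. The same argument for $\rho_k^{-1}$ bounds the $U_k$. Thus

$$C^{-1}(L_0+1)\le\Lambda_k+1\le C(L_0+1)$$

with $C$ independent of $k$. Again by (15), the $\Lambda_k$ converge in norm as maps $\mathcal D\to\mathcal D^*$. The inverses $(\Lambda_k+1)^{-1}$ therefore converge in norm as maps $\mathcal D^*\to\mathcal D$.

The inclusion $\mathcal D\subset\mathcal H$ is compact. Along a subsequence, $U_k\psi$ and $U_k^\dagger\psi$ converge in $\mathcal H$ for each vector of an eigenbasis of $L_0$, and hence for every $\psi$. The limits define a unitary $U$ and its adjoint, and both inherit the bounds on $\mathcal D$. If $L_0\psi=\lambda\psi$, then

$$U_k\psi=(\lambda+1)(\Lambda_k+1)^{-1}U_k\psi ,$$

so $U_k\psi$ converges in $\mathcal D$. By the uniform bound this holds for every $\psi\in\mathcal D$. We may then pass to the limit in (11), using (15). Mixed states follow by summing over their eigenvectors.

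Consequently (14) holds for all finite-energy states and all positive $z\in H^1$.

### C. Normal form of the auxiliary field

Let $\varphi$ be a solution (6) whose stress tensor is real. Put $\kappa=A/4$, which is the mean value of $j$. We claim that $\kappa^2$ is real and that, for some $\rho\in\mathcal G$,

$$j=\kappa\rho'-\frac{\rho''}{2\rho'} . \tag{17}$$

Write $j=j_1+ij_2$. The reality of $q$ means $j_2'+2j_1j_2=0$, so $j_2=C\exp\big(-2\int^\theta j_1\big)$.

If $C\ne0$, periodicity forces $\int j_1=0$. Then $\kappa$ is imaginary and nonzero, and $\rho'=ij_2/\kappa$ solves (17).

If $C=0$, then $j$ is real. Define

$$f(\theta)=\frac{2\kappa}{1-e^{-4\pi\kappa}}\int_\theta^{\theta+2\pi}ds\,\exp\Big(-2\int_\theta^sj\Big),$$

with the prefactor read as $1/2\pi$ when $\kappa=0$. This is a positive function in $H^1$ satisfying $f'-2jf=-2\kappa$. For $\kappa\neq0$, dividing by $f$ and integrating gives $\int f^{-1}=2\pi$. For $\kappa=0$ we impose this normalization by rescaling $f$. Then $\rho'=1/f$ solves (17).

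Equation (17) reads $j=w'/w+\kappa w^{-2}$. Up to a constant in $\varphi$, it gives

$$q=\rho^*(\kappa^2),\qquad \varphi=\ln\hat F+A\,\hat t , \tag{18}$$

where $\hat t=\frac12[\rho(u)+\rho(v)]$ and $\hat F=F/[\rho'(u)\rho'(v)]$ are the time and conformal factor of the new frame. All oscillating modes of $\varphi$ can thus be removed by a change of frame. Conversely, (17) defines a solution with a real stress tensor for every $\rho\in\mathcal G$ and every real $\kappa^2$.

We define the weight of the solution by

$$h:=\frac c6\Big(\kappa^2+\frac14\Big)=\frac{c}{96}(A^2+4). \tag{19}$$

Condition (1) says $h\ge h_0$. By (13), $E_q(w)=h$, so a solution with $h<h_0$ violates (14).

If $h\ge0$, the weight is determined by the profile:

$$h=\min_zE_q(z). \tag{20}$$

To see this, note that $E_{-1/4}(z)\ge0$, which is (14) for the vacuum of the Dirichlet scalar. The Cauchy–Schwarz inequality then gives

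$$E_{\kappa^2}(z)=E_{-1/4}(z)+\frac{h}{4\pi^2}\int z^2\int z^{-2}\ \ge\ h ,$$

with equality at $z=1$. Equation (13) completes the argument.

### D. From states to solutions

Suppose that $q\in H^{-1}$ satisfies $E_q(z)\ge h_0$ for all positive $z$. We look for a solution with profile $q$. By (13) and (18) we may work in any frame.

First we make $q$ continuous. Write $q=\bar q+p'$, with $\bar q$ constant and $p\in L^2$ of zero mean. Choose $\rho\in\mathcal G$ with $w'/w=p$. Since $w''/w=p'+p^2$, we have $q=\rho^*q_1$, where

$$q_1\circ\rho=w^4(\bar q-p^2)\in L^1 .$$

Repeating the step for $q_1$, whose primitive is continuous, produces a continuous profile. We again call it $q$.

Let $y\neq0$ be a complex solution of $y''=qy$ for which $y(\theta+2\pi)$ is a constant multiple of $y(\theta)$. It exists because the monodromy matrix has an eigenvector. If $y$ has no zero, then $j=y'/y$ is periodic and $q=j'+j^2$. This is the required solution, and Sec. III C shows that $h\ge h_0$.

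Suppose instead that $y$ vanishes somewhere, say at $\theta=0$. Then $y$ can be taken real, and $y(2\pi)=0$. Its zeros are simple and divide $[0,2\pi]$ into $N$ intervals. Let $s_1,\dots,s_{2N}$ be the values of $|y'|$ at the endpoints of these intervals. The function $z_\epsilon=(y^2+\epsilon^2)^{1/2}$ on $[0,2\pi]$ extends to a periodic function in $H^1$. Since $\int_0^{2\pi}(y'^2+qy^2)=0$, we find as $\epsilon\to0$

$$\frac1\epsilon\int(z_\epsilon'^2+qz_\epsilon^2)=\epsilon\int q-\epsilon\int\frac{y'^2}{y^2+\epsilon^2}\ \to\ -\frac\pi2\sum_ks_k,\qquad \epsilon\int z_\epsilon^{-2}\ \to\ \frac\pi2\sum_k\frac1{s_k}.$$

It follows that

$$0\le h_0\le\lim_{\epsilon\to0}E_q(z_\epsilon)=\frac c{24}\Big(1-\frac14\sum_ks_k\sum_k\frac1{s_k}\Big)\le\frac{c}{24}(1-N^2). \tag{21}$$

This forces $h_0=0$, $N=1$ and $s_1=s_2=:s$.

Take $y>0$ on $(0,2\pi)$, and let $Y$ be a real solution with $Yy'-Y'y=1$. Then $Y(0)=1/s=-Y(2\pi)$. On $[0,2\pi]$ write

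$$Y+iy=\sqrt2\,w\,e^{i\rho/2},\qquad w>0,\qquad\rho(0)=0 .$$

We have $\rho'=w^{-2}$, $\rho(2\pi)=2\pi$ and $w(0)=w(2\pi)$, so $\rho$ extends to an element of $\mathcal G$. On the open interval, $q=\rho^*(-\frac14)$. An element of $H^{-1}$ supported at one point is a multiple of the delta function. Therefore

$$q=\rho^*\Big(-\frac14+\mu\,\delta\Big). \tag{22}$$

The inequality $E_q(w)=c\mu/12\pi\ge0$ gives $\mu\ge0$. For $\mu=0$ the profile comes from a solution with $A=2i$ and $h=0=h_0$. We call a profile (22) with $\mu>0$ *exceptional*.

No finite-energy state has an exceptional profile. Otherwise, by Sec. III B, some finite-energy state would have the profile $-\frac14+\mu\delta$. The operator

$$P:=L_0-\tfrac12(L_1+L_{-1})=\frac{c}{12\pi}\int(1-\cos\theta)\big(\hat q+\tfrac14\big)$$

would have zero expectation value in this state. Decompose $\mathcal H$ under $L_0,L_{\pm1}$. On a component of lowest weight $m>0$, with the standard orthonormal basis,

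$$\langle\psi,P\psi\rangle=\frac12\sum_{n\ge0}\Big|\sqrt{n+2m}\,\psi_n-\sqrt{n+1}\,\psi_{n+1}\Big|^2 . \tag{23}$$

This vanishes only if $|\psi_n|^2\propto\Gamma(n+2m)/n!\sim n^{2m-1}$, which is not summable unless $\psi=0$. The state must therefore be supported on the trivial components, where $L_0=0$. This contradicts $\langle L_0\rangle=c\mu/12\pi>0$.

### E. From solutions to states

Let $\varphi$ have a real stress tensor and $h\ge h_0$. By (18) and Sec. III B, it suffices to find a state with the constant profile $\kappa^2$. This means $\langle L_0\rangle=h$ and $\langle L_n\rangle=0$ for $n\ne0$.

Let $\psi_0$ be a normalized ground state, and put $b_N=2Nh_0+\frac c{12}(N^3-N)$. The Virasoro relations give

$$\|L_{-N}\psi_0\|^2=b_N,\qquad\|L_{-N}^2\psi_0\|^2=2b_N(b_N+N^2),\qquad\langle L_{-2N}\psi_0,L_{-N}^2\psi_0\rangle=3Nb_N .$$

The vector

$$\chi=L_{-N}^2\psi_0-\frac{3Nb_N}{b_{2N}}L_{-2N}\psi_0 \tag{24}$$

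is orthogonal to $L_{-2N}\psi_0$. Its squared norm is $2b_N(b_N+N^2)-9N^2b_N^2/b_{2N}$. The two terms grow as $N^6$ and $N^5$, so $\chi\ne0$ for large $N$.

The pure state $\psi=\cos\alpha\,\psi_0+\sin\alpha\,\chi/\|\chi\|$ has $\langle L_n\rangle=0$ for all $n\ne0$, and

$$\langle L_0\rangle=h_0+2N\sin^2\alpha .$$

Suitable $N$ and $\alpha$ give any $h\ge h_0$. Then $U\psi$ has the stress tensor of $\varphi$. If $q$ is smooth, the equation $w''=qw-\kappa^2w^{-3}$ shows that $\rho$ is smooth, and $U\psi$ is a smooth vector.

### F. The correspondence

We have proved the following statement.

**Theorem 1.** *For a real distribution $q$ on $S^1$, the following are equivalent.*

1. *$q$ is the profile of a finite-energy state.*
2. *$q$ is the profile of a pure finite-energy state.*
3. *$q$ is the profile of a finite-energy solution of (4) with $A^2\ge96h_0/c-4$.*
4. *$q$ lies in $H^{-1}$, satisfies $E_q(z)\ge h_0$ for all positive $z\in H^1$, and is not exceptional.*

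Indeed, Secs. III A, B and D give $1\Rightarrow4\Rightarrow3$, Secs. III C and E give $3\Rightarrow2$, and $2\Rightarrow1$ is immediate.

By Sec. III C, such a solution is real, up to a constant, exactly when $h\ge c/24$. Since the profile fixes $h$, real fields miss all stress tensors with $h_0\le h<c/24$. If instead $h_0>c/24$, some real solutions describe no state. Real solutions and quantum states give the same set of stress tensors only when $h_0=c/24$.

For $h_0>0$, (21) shows that the quantum energy inequalities alone are sufficient. For $h_0=0$ the exceptional profiles also satisfy them, since the delta term only increases $E_q$. Adding any positive constant to an exceptional profile makes $\inf E_q>0$, and hence makes the profile attainable. The attained set is therefore not closed.

The exceptions include smooth profiles, which form the parabolic orbit of Ref. [10] whose energy is bounded below but has no minimum. An example is

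$$q=-\tfrac14+\lambda(1+2\cos\theta)+\lambda^2\sin^2\theta,\qquad\lambda>0 . \tag{25}$$

Here $y=e^{-\lambda\cos\theta}\sin(\theta/2)$ solves $y''=qy$, so the construction leading to (22) applies. The primitive of $y^{-2}$ is $-\cot(\rho/2)$. Expanding it at both ends of the interval, and requiring the delta functions in (22) to cancel, shows that $-2\mu$ is the finite part of $\int y^{-2}$. Thus

$$\mu=\frac12\int\frac{e^{2\lambda}-e^{2\lambda\cos\theta}}{\sin^2(\theta/2)}\,d\theta>0 .$$

For $h_0=0$, the profile (25) obeys all the inequalities (14), yet no finite-energy state has it.

Many states can share a stress tensor, so we now ask which of them $\varphi$ selects. For $h>h_0$ there is a unique $\beta>0$ at which the thermal average of $L_0$ equals $h$, because this average decreases continuously from $\infty$ to $h_0$. With $U$ implementing the frame in (18), define

$$\omega_\varphi=\frac{Ue^{-\beta L_0}U^\dagger}{\mathrm{Tr}\,e^{-\beta L_0}} . \tag{26}$$

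Smooth states of this form appear in the study of inhomogeneous temperatures [17]. For $h=h_0$ we take the limit $\beta\to\infty$. A thermal state has $\langle L_n\rangle=0$ for $n\ne0$, so $\omega_\varphi$ has the stress tensor of $\varphi$.

Any state $\omega$ with this stress tensor satisfies $\langle UL_0U^\dagger\rangle_\omega=h$, by (14) and (18). Its relative entropy with respect to $\omega_\varphi$ is therefore the difference of the von Neumann entropies. Pinsker's inequality gives

$$S(\omega_\varphi)-S(\omega)=S(\omega\,\|\,\omega_\varphi)\ \ge\ \tfrac12\|\omega-\omega_\varphi\|_1^2 . \tag{27}$$

This includes the case $h=h_0$, where $\omega$ must be supported on the ground space of $UL_0U^\dagger$.

**Theorem 2.** *Let $\varphi$ have a real stress tensor and satisfy (1). Among all finite-energy states with this stress tensor, $\omega_\varphi$ is the unique one of maximal entropy. Its entropy and temperature depend only on $A^2$. If equality holds in (1) and the ground state is nondegenerate, then $\omega_\varphi$ is pure and is the only state with this stress tensor.*

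In particular, $\omega_\varphi$ does not depend on the choices of $\rho$ and $U$. The oscillating modes of $\varphi$ specify a conformal frame, and $A$ specifies the temperature in that frame. This makes precise the interpretation proposed in Ref. [6].

## IV. Application to various spacetimes

### A. General analysis

For a cavity of coordinate width $L$, a rescaling gives $A=A_2L/\pi$, where $A_2$ is the coefficient of $t$ in $\varphi$. Condition (1) becomes

$$A_2^2\ \ge\ \frac{4\pi^2}{L^2}\Big(\frac{24h_0}{c}-1\Big). \tag{28}$$

The ground state is described by $\varphi=\ln F+A_2t$ with equality in (28). As $L\to\infty$ this tends to $\ln F$, which proves the vacuum prescription of Ref. [6] in that limit. We now determine all possible limits.

Let $x$ range over $\mathbb R$, and place walls at $x=\pm L/2$. Suppose that the stress tensors of some finite-energy states converge as distributions along a sequence $L\to\infty$. The limit has the form (7), with two profiles $q_-(u)$ and $q_+(v)$ on the line.

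In a cavity, apply (14) to $z=(\zeta^2+\epsilon^2)^{1/2}$, where $\zeta$ is smooth and supported in a proper arc. As $\epsilon\to0$ the integral $\int z^{-2}$ diverges, while $z'^2\le\zeta'^2$. Hence $\int(\zeta'^2+q\zeta^2)\ge0$. This inequality is invariant under rescaling and passes to the limit:

$$\int_{\mathbb R}\big(\zeta'^2+q_\pm\zeta^2\big)\ge0\qquad\text{for all real }\zeta\in C_0^\infty(\mathbb R). \tag{29}$$

Take $\zeta^2=\eta^2\pm f$, where the cutoff $\eta$ equals one on the support of $f$. As in the derivation of (15), this shows that $q_\pm\in H^{-1}_{\rm loc}$. Kappeler, Perry, Shubin and Topalov [18] proved that a real $q\in H^{-1}_{\rm loc}(\mathbb R)$ satisfies (29) if and only if $q=j'+j^2$ for some real $j\in L^2_{\rm loc}(\mathbb R)$. The limit is therefore $T[\varphi]$ for the real solution

$$\varphi=\ln F+2\int^uj_-+2\int^vj_+ . \tag{30}$$

Conversely, let real $j_\pm\in L^2_{\rm loc}$ be given. In the cavity, the two currents are $j(u)$ and $j(v-L)$ for a single function $j$ of period $2L$. The ranges $|u|<L/4$ and $|v|<L/4$ use disjoint arcs, on which we can match $j_-$ and $j_+$. On the rest of the circle we give $j$ a constant value large enough for (28) to hold. Theorem 1 supplies a pure state whose stress tensor equals $T[\varphi]$ for $|u|,|v|<L/4$.

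**Theorem 3.** *As the walls recede, the distributional limits of the stress tensors of finite-energy states are exactly the tensors $T[\varphi]$ with $\varphi$ real and of the form (30). Each is reproduced exactly, on any given compact set, by a pure state in a sufficiently large cavity.*

If one wall is kept at $x=0$, the same proof applies with $j_+=j_-$, which is the boundary condition (4) at that wall.

### B. Examples

#### 1. Minkowski (flat) spacetime

For a static cavity, $\varphi=A_2t$ gives

$$T_{tt}=T_{xx}=\frac{c}{96\pi}A_2^2 .$$

For the Dirichlet scalar, the ground state has $A_2=\pm2\pi i/L$, and we recover the Casimir energy density $-\pi/24L^2$. The solution $\varphi=0$ selects a state of positive temperature.

With Dirichlet conditions on one wall and Neumann conditions on the other, $h_0=1/16$. Equation (28) gives $A_2^2\ge2\pi^2/L^2$, and the ground state has energy density $+\pi/48L^2$. In this case $\varphi=0$ describes no state at all.

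Next consider the dynamical Casimir effect. Start from any finite-energy state, move the right wall for a finite time, and return it to rest at its original position. The profile changes from $q$ to $\rho^*q$ for some smooth $\rho$. By (13) and (20), the final energy satisfies

$$\mathcal E_{\rm out}\ \ge\ \frac{\pi}{L}\Big(h-\frac{c}{24}\Big)=\frac{\pi c}{96L}A^2 . \tag{31}$$

Every smooth $\rho$ arises in this way. Set $L=\pi$, and choose a smooth function $\mathcal R$ with $\mathcal R'>0$ that equals the identity at early times and $\rho$, modulo $2\pi$, at late times. The curve $\mathcal R(v)-\mathcal R(u)=2\pi$ is timelike and gives the required motion. Hence (31) is the exact infimum over all motions, and it is attained when $q$ is smooth. The charge of the auxiliary field thus fixes the maximal work that a mirror can extract from an arbitrary state.

#### 2. Two-dimensional Schwarzschild spacetime

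Outside the horizon, $F=1-2M/r$ and $x=r^*$. For $\varphi=\ln F+A_2t$,

$$T_{tt}=\frac{c}{24\pi}\Big(\frac{7M^2}{r^4}-\frac{4M}{r^3}+\frac{A_2^2}{4}\Big). \tag{32}$$

Between two static walls, this stress tensor belongs to a state exactly when (28) holds.

Without walls, a stationary stress tensor has constant profiles $q_\pm$. Theorem 3 allows precisely $q_\pm\ge0$. In units of $1/64M^2$, the pairs $(q_-,q_+)=(0,0)$, $(1,0)$ and $(1,1)$ give the Boulware, Unruh and Hartle–Hawking tensors.

The theorem also covers time-dependent radiation. An outgoing flux $\mathcal F(u)$ at infinity occurs in this limit if and only if

$$\mathcal F=\frac{c}{12\pi}\big(j'+j^2\big)$$

for some real $j\in L^2_{\rm loc}$. The constant $j=1/8M$ gives the Hawking flux $c/768\pi M^2$.

#### 3. de Sitter spacetime

Take the global chart $F=\ell^2/\cos^2t$, with walls on the two antipodal geodesics $x=0,\pi$. Then $T_{uu}[\ln F]=T_{vv}[\ln F]=c/48\pi$. The de Sitter invariant tensor $T_{\mu\nu}=cRg_{\mu\nu}/48\pi$ therefore has $q=-\frac14$ and $h=0$. It is produced by

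$$\varphi=\ln\frac{\ell^2}{\cos^2t}\pm2it, \tag{33}$$

and by no real solution of (4). It belongs to a state if and only if $h_0=0$, and that state must then be a vacuum. In the flat chart the walls are sent to infinity, so Theorem 3 applies. This explains why a real field reproduces the Bunch–Davies tensor there, as found in Ref. [6].

## V. Summary

We have shown that the anomaly-induced action with boundaries describes the stress tensors of all finite-energy states, and no others, once complex fields with a real stress tensor are admitted and condition (1) is imposed. The only information required from the quantum theory is the pair $(c,h_0)$. Each admissible solution selects a unique state of maximal entropy. When the boundaries are removed, the condition disappears and real fields suffice. The proof also gives a converse of the quantum energy inequalities, with the profiles (22) with $\mu>0$ as the only exceptions.

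This has a direct consequence for backreaction. Consider a two-dimensional gravitational model in which the conformal matter enters only through $\langle T_{\mu\nu}\rangle$. Its smooth semiclassical geometries on a strip, for all finite-energy states, are exactly those of the local classical system with $\varphi$ restricted as above.

Our assumptions exclude theories with a continuous cavity spectrum, such as the noncompact scalar with Neumann conditions on both walls. The argument also relies on the Virasoro symmetry, and does not address the four-dimensional action.
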